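# The tree builder random walk: the recurrence threshold and the reach of preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker moves on a tree and, at step $n$, attaches a leaf to her position with probability $p_n$. For $p_n=n^{-\gamma}$, the walk was known to be recurrent when $\gamma>1/2$, and the tree was known to behave like a preferential attachment tree when $\gamma>2/3$. We settle all remaining exponents. The walk is recurrent for every $\gamma>0$, and transience sets in only when $p_n$ is of order $1/\log n$. For every $\gamma\in(0,1]$, the degree distribution, maximal degree and height obey the strong laws of preferential attachment. An exact coupling of the two growth processes, however, is possible if and only if $\gamma>3/5$. The proofs embed the walk in a continuous time branching process in which each vertex keeps its own clock.

## 1. Networks built by a walker

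Consider a visitor to a website who follows links at random and occasionally adds a page. If additions are very rare, she reaches equilibrium between them, so each new page is linked to an old one chosen proportionally to its degree. A local rule then produces preferential attachment. If she adds pages at a constant rate, she instead runs off to infinity along a branch of her own making.

Our aim is to locate the boundary between these behaviors. Suppose that step $n$ adds a page with probability $n^{-\gamma}$. The site then has about $n^{1-\gamma}$ pages, and additions are about $n^\gamma$ steps apart. For $\gamma<1/2$ there is no time to reach equilibrium between additions, which suggests a transition at $1/2$. We show that recurrence and the usual statistics of preferential attachment persist far beyond this point.

### 1.1. The tree builder random walk

All trees are rooted at a vertex $o$ carrying a loop. The loop contributes one to the degree, so $\deg(v)$ is always one plus the number of children of $v$.

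Fix a finite tree $T_0$, a vertex $X_0\in T_0$ and numbers $p_n\in[0,1]$. Step $n\ge1$ has two parts.

1. With probability $p_n$, a leaf is attached to $X_{n-1}$. The resulting tree is $T_n$.
2. The walker crosses a uniformly chosen edge of $T_n$ at $X_{n-1}$ and arrives at $X_n$.

When $\sum p_n=\infty$, set $\tau_m=\min\{n:|T_n|=m\}$ and $G_m=T_{\tau_m}$. Vertices keep their identity along this sequence. We compare $(G_m)$ with the *preferential attachment chain*, which attaches a leaf to vertex $y$ of an $m$-vertex tree with probability $\deg(y)/(2m-1)$.

### 1.2. Organization of the paper

Section 2 contains the results, and Section 3 relates them to earlier work. Section 4 constructs and analyzes two branching processes associated with the walk. Section 5 derives the theorems from them.

## 2. Mathematical results for the tree builder random walk

Call the walk *recurrent* if it visits every vertex infinitely often, and *transient* if it visits every vertex finitely often.

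**Theorem 2.1 (Recurrence threshold).** *There are absolute constants $0<c_0<C_0<\infty$ with the following properties.*

*(a) If $(p_n)$ is nonincreasing and $p_n\le c_0/\log n$ for all large $n$, the walk is almost surely recurrent.*

*(b) If $p_n\ge C_0/\log n$ for all large $n$, the walk is almost surely transient.*

In particular, $p_n=n^{-\gamma}$ gives a recurrent walk for every $\gamma>0$.

In the next two theorems, $(p_n)$ is nonincreasing and $\sum p_n=\infty$. Both cover $p_n=n^{-\gamma}$ for all $\gamma\in(0,1]$.

**Theorem 2.2 (Strong laws for the degrees).** *Suppose that $p_n=O((\log n)^{-3-\delta})$ for some $\delta>0$. Then almost surely*
$$\frac1m\#\{v\in G_m:\deg(v)=k\}\to\frac4{k(k+1)(k+2)}\qquad\text{for all }k\ge1,$$
*and $m^{-1/2}\max_{v\in G_m}\deg(v)$ converges to a limit in $(0,\infty)$.*

Write $H(T)$ for the height of $T$. Let $\ell\approx0.278$ solve $\ell e^{\ell}=1/e$.

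**Theorem 2.3 (Height).** *If $p_n=o(1/\log n)$, then $H(G_m)/\log m\to1/(2\ell)$ almost surely.*

These statistics do not distinguish the walker's tree from preferential attachment, but the full history of the tree may do so. Let $d_N$ be the total variation distance between the law of $(G_m)_{m\ge N}$ and the law of the preferential attachment chain started from $G_N$.

**Theorem 2.4 (Threshold for exact coupling).** *Let $p_n=n^{-\gamma}$ with $0<\gamma\le1$.*

*(a) If $\gamma>3/5$, then $d_N\to0$.*

*(b) If $\gamma\le3/5$, then $d_N=1$ for every $N\ge|T_0|$.*

## 3. Related results and questions

### 3.1. Previous analysis of the model

Networks grown by a walker who never restarts were introduced in [3]. Restarting the walker after each addition can give very different trees; see [1]. For constant $p_n>0$, Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro [10] proved that the walk has positive speed. Uniformly elliptic variants are treated in [12].

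The closest work concerns $p_n$ of order $n^{-\gamma}$. Engländer, Iacobelli and Ribeiro [9] proved recurrence for $\gamma>1/2$, and the limiting degree distribution for $2/3<\gamma\le1$. In the latter range, Engländer, Iacobelli, Pete and Ribeiro [8] coupled the tree exactly with preferential attachment and transferred its structural properties. To our knowledge, neither range has been extended.

Those arguments need long gaps between additions. Our proofs of Theorems 2.1–2.3 do not. Theorem 2.4 improves the exponent $2/3$ of [8] to its optimal value.

### 3.2. Branching process embeddings

Our starting point is the analysis of the Superstar model by Bhamidi, Steele and Zaman [6]. They realize a discrete tree inside a continuous time branching process whose degrees are Yule processes. They cut the process at red vertices into independent blue families, and control depth with Kingman's first birth estimate [15]. Such embeddings go back to [4], and were applied to preferential attachment in [18, 19].

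Here the embedding and the first birth estimate give recurrence, while the red and blue decomposition gives transience. The additional ingredient is that each vertex has its own clock, which runs only when the walker is present. Lemma 4.4 shows that these clocks stay close to one another.

### 3.3. Other tools

Driving a walk by exponential clocks on its edges is Rubin's construction [7]. The branching structure of edge crossings is classical [14], and was used for self-interacting walks on trees in [5]. Our exponential supermartingale is of the kind used in [11]. The square summability behind the exponent $3/5$ is in the spirit of Kakutani's theorem [13].

### 3.4. Remaining questions

Our constants $c_0$ and $C_0$ are far apart, and we do not determine the behavior of $p_n=c/\log n$ for intermediate $c$. We also do not know whether Theorem 2.2 holds for all nonincreasing, nonsummable $p_n=o(1/\log n)$.

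## 4. Analysis of two branching processes

### 4.1. Preferential attachment in continuous time

Label vertices by finite words of positive integers. The root is the empty word, and $vi$ is the $i$th child of $v$. If $v\in T$ has degree $d$, its next child will be $v^+:=vd$. Write $T^u$ for the subtree formed by $u$ and its descendants.

Fix a finite tree $T$ and independent mean one exponential variables $E_w$. Put $\sigma_w=0$ for $w\in T$. For all other labels put
$$\sigma_{vi}=\sigma_{v(i-1)}+E_{vi}/i,\qquad\text{where }v0:=v .$$
Let $\mathsf{BP}(t)=\{w:\sigma_w\le t\}$. A vertex of degree $d$ gives birth at rate $d$, so the jump chain of $\mathsf{BP}$ is the preferential attachment chain.

Define the *cost* of a label $w=i_1\cdots i_k$, and of a tree $T$, by
$$c(w)=\sum_{j=1}^k\log\big((i_j+1)(i_j+2)\big),\qquad K(T)=\max_{v\in T}c(v^+).$$
Then $\sum_we^{-c(w)}=2$ and $H(T)+1\le K(T)$. Costs in $T^u$ are computed with $u$ as the root.

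**Lemma 4.1 (Birth times and costs).** *Let $y>0$.*

*(a) For any initial tree, $\mathbb P(\exists w:\sigma_w>3c(w)+2y)\le2e^{-y}$.*

*(b) If the initial tree is a single vertex, $\mathbb P(\exists w:c(w)>15\sigma_w+y)\le2e^{-y}$.*

*Proof.* (a) Since $\prod_{l\le i}\frac{2l}{2l-1}\le i+1$, we have $\mathbb Ee^{\sigma_w/2}\le e^{c(w)/2}$. By Markov's inequality, label $w$ contributes at most $e^{-c(w)-y}$.

(b) The degree $Y_s$ of the root is a rate one Yule process, so $\mathbb E[Y_s(Y_s+1)(Y_s+2)]=6e^{3s}$. Hence
$$\mathbb E\sum_{i\ge1}(i+1)(i+2)e^{-15\sigma_i}=\int_0^\infty6e^{-12s}\,ds=\frac12 .$$
The branching property gives $\mathbb E\sum_we^{c(w)-15\sigma_w}=2$. Apply Markov's inequality. ∎

**Lemma 4.2 (Standard asymptotics).** *For any initial tree, the following hold almost surely as $t\to\infty$.*

*(a) $e^{-2t}|\mathsf{BP}(t)|\to W\in(0,\infty)$, and the proportion of vertices of degree at least $k$ tends to $2/(k(k+1))$.*

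*(b) $H(\mathsf{BP}(t))/t\to1/\ell$.*

*(c) $e^{-t}\max_v\deg(v)$ converges to a limit in $(0,\infty)$.*

*(d) $Q:=\sup_te^{-4t}\sum_w|\mathsf{BP}^w(t)|^2<\infty$.*

*Proof.* An initial vertex of degree $d$ behaves as $d$ independent one-vertex processes with their roots identified. It therefore suffices to start from one vertex. In that case (a) is in [17, 19] and (b) is in [18].

For (c), which is due to Móri [16], and for (d), note that $\mathbb E\sum_we^{-4\sigma_w}=\sum_{k\ge0}3^{-k}<\infty$. The martingales $e^{-t}Y_t$ and $e^{-2t}(2|\mathsf{BP}(t)|-1)$ are bounded in $L^4$ and $L^2$, respectively. Doob's inequality and the branching property show that
$$\sum_w\sup_t\big(e^{-t}\deg(w)\big)^4\quad\text{and}\quad\sum_w\sup_t\big(e^{-2t}|\mathsf{BP}^w(t)|\big)^2$$
have finite means. The second sum gives (d). The first gives (c), because each $e^{-t}\deg(w)$ has a positive limit. ∎

### 4.2. Equivalence between the walk and the branching process

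Let $n_0$ be a finite stopping time after which $p_n\le1/2$, and start $\mathsf{BP}$ from $T_{n_0}$. Put $\lambda_n=-\log(1-p_n)\le2p_n$. Each vertex $v$ has a clock $S_v$, which reads $\sigma_v$ when $v$ enters the tree. The clocks of $T_{n_0}$ start at zero.

At step $n>n_0$, let $v=X_{n-1}$ have degree $d$ in $T_{n-1}$. Advance $S_v$ by $\lambda_n/d$, stopping early if it reaches $\sigma_{v^+}$. If it does, attach $v^+$. Then move the walker uniformly, using independent randomness. No other clock changes.

Write $S_v(n)$ for the reading after step $n$. Let $\mathcal F_n$ be generated by the walk, the trees and the clock readings up to that step. For $u\in T_{n_0}$ define
$$R_n^u=\max_{w\in T_n^u}|S_w(n)-S_u(n)|,\qquad R_n=R_n^o .$$

**Proposition 4.3 (Embedding).** *This construction has the law of the tree builder random walk. Given $\mathcal F_{n-1}$, the clock advance at step $n$ has mean $p_n/d$. Moreover,*
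$$\mathsf{BP}(S_o(n)-R_n)\subseteq T_n\subseteq\mathsf{BP}(S_o(n)+R_n).\tag{4.1}$$

*Proof.* By induction and lack of memory, given $\mathcal F_{n-1}$ the differences $\sigma_{v^+}-S_v(n-1)$ are independent exponentials with rates $\deg(v)$. A leaf is therefore attached with probability $1-e^{-\lambda_n}=p_n$, and the mean advance is $p_n/d$.

A child $w$ of $v\in T_n$ belongs to $T_n$ exactly when $\sigma_w\le S_v(n)$. Induction on depth gives (4.1). ∎

### 4.3. Synchronization of the clocks

Throughout this subsection, $(p_n)$ is nonincreasing. Clocks stay close because the crossings of an edge of a tree alternate in direction.

**Lemma 4.4 (Synchronization).** *Let $u\in T_{n_0}$, $L\ge1$ and $0<pL\le1/49$. Let $n_1\ge n_0$ be a finite stopping time after which $p_n\le p$. With probability at least $1-6e^{-L}$,*
$$R_n^u\le R_{n_1}^u+30L\sqrt{pL}\qquad\text{for all }n\ge n_1\text{ with }K(T_n^u)\le L .$$

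*Proof.* Fix a label $w$ descending from $u$, at distance $k$ from it. Let $w(n)$ be the deepest vertex of the path from $u$ to $w$ that belongs to $T_n$, and set
$$D_n=S_{w(n)}(n)-S_u(n).$$
Then $|D_{n_1}|\le R_{n_1}^u$.

Consider step $n>n_1$, and let $\Pi$ be the path from $u$ to $w(n-1)$. Put $\eta_n=1$ if the step crosses an edge of $\Pi$ away from $u$. Put $\eta_n=-1$ if it crosses one towards $u$, and $\eta_n=0$ otherwise. Each edge contributes to $\sum p_j\eta_j$ an alternating sum with nonincreasing terms. Therefore
$$\Big|\sum_{n_1<j\le n}p_j\eta_j\Big|\le kp.\tag{4.2}$$

Set $Y_n=D_n-D_{n-1}+p_n\eta_n$. If $X_{n-1}\in\Pi$ has degree $d$, let $A_n$ be the advance of its clock and let $a_n=p_n/d$. Otherwise set $A_n=a_n=0$, and note that $Y_n=0$.

We now condition on $\mathcal F_{n-1}$. A specified old edge at $X_{n-1}$ is crossed with probability
$$\frac{1-p_n}d+\frac{p_n}{d+1}=\frac1d-\frac{p_n}{d(d+1)}.$$
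A new vertex inherits the current reading of its parent's clock, so extending the path causes no extra change in $D_n$. There are three cases.

- If $\Pi$ is a single vertex, then $Y_n=0$.
- If $X_{n-1}$ is an interior vertex of $\Pi$, then $Y_n=p_n\eta_n$, which has mean zero.
- If $X_{n-1}$ is one of two distinct endpoints of $\Pi$, then $Y_n$ has mean $\pm p_n^2/(d(d+1))$.

In all cases,
$$|\mathbb EY_n|\le pa_n,\quad\mathbb E|Y_n|\le3a_n,\quad|Y_n|\le3p,\quad\mathbb EA_n=a_n,\quad0\le A_n\le2p .$$

Take $\theta=1/(7\sqrt{pL})$, so that $\theta\ge1$ and $21p\theta\le1$. For either sign, let $Z_n=\pm\theta Y_n-21p\theta^2A_n$. Then $|Z_n|\le5p\theta\le1$ and $\mathbb E|Z_n|\le4\theta a_n$. It follows that
$$\mathbb EZ_n^2\le20p\theta^2a_n,\qquad\mathbb EZ_n\le-20p\theta^2a_n .$$
Since $e^z\le1+z+z^2$ on $[-1,1]$, the process $\exp(\sum_{n_1<j\le n}Z_j)$ is a supermartingale.

Apply the maximal inequality at level $e^{L+c(w)}$, and sum over labels and signs. With probability at least $1-4e^{-L}$, for all $w$ and $n$,
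$$\Big|\sum_{n_1<j\le n}Y_j\Big|\le21p\theta\sum_{n_1<j\le n}A_j+\frac{L+c(w)}\theta.\tag{4.3}$$
Exclude also the event in Lemma 4.1(a), applied below $u$ with $y=L$.

Now suppose $K(T_n^u)\le L$ and $w\in T_n^u$. Every clock in $T_n^u$ satisfies $S_v(n)\le\sigma_{v^+}\le5L$. Also $c(w)\le L$ and $k+1\le L$, so $\sum A_j\le5L^2$. By (4.2) and (4.3),
$$|D_n-D_{n_1}|\le pL+105p\theta L^2+2L/\theta\le30L\sqrt{pL}.\qquad∎$$

To use this lemma we need a bound on the cost of the tree. We obtain it by applying the lemma to each new subtree separately. Set
$$c_0=10^{-16},\qquad N_j=2^{2^j},\qquad L_j=1300\log N_j .$$

**Proposition 4.5 (Logarithmic cost).** *Suppose that $\sum p_n=\infty$ and $p_n\le c_0/\log n$ for large $n$. Almost surely, $K(G_{N_{j+1}})\le L_j$ for all large $j$. In particular, $H(G_m)=O(\log m)$.*

*Proof.* Let $N$ be large and put
$$L=600\log N,\qquad y=3\log N,\qquad p=2c_0/\log N .$$
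Since $\tau_N\ge N/2$, all steps after $\tau_N$ have $p_n\le p$. Also $30\sqrt{pL}\le1/30$.

Fix $m\in(N,N^2]$, let $u$ be the vertex created at step $\tau_m$, and start the embedding at $n_0=n_1=\tau_m$. Below $u$, the branching process starts from one vertex. Outside an event of probability $O(N^{-3})$, the inequalities of Lemma 4.1(a), Lemma 4.1(b) and Lemma 4.4 all hold there.

Suppose that they hold and that $K(G^u_{N^2})>L$. Adding a vertex $w$ introduces two new next children, each of cost at most $c(w)+\log6$, and $c(w)$ is at most the previous value of $K$. So at the first $n$ with $K(T_n^u)>L-2$, we have $K(T_n^u)\le L$, and the newest vertex $w$ has $c(w)>L-4$. As $\deg(u)\le N^2$,
$$\frac{L-4-y}{15}\le\sigma_w\le S_u(n)+\frac L{30}\le\sigma_{u^+}+\frac L{30}\le3\log\big((N^2+1)(N^2+2)\big)+2y+\frac L{30}.$$
The left side is $39.8\log N-O(1)$ and the right side is $38\log N+o(1)$, a contradiction.

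Take a union bound over $m$. With probability $1-O(1/N)$, every $u\in G_{N^2}\setminus G_N$ satisfies $K(G_{N^2}^u)\le L$. Split a label at its first ancestor outside $G_N$. The last letter of that ancestor is at most $N^2$, so it costs at most $5\log N$. Hence
$$K(G_{N^2})\le K(G_N)+605\log N .$$
By the Borel–Cantelli lemma this holds for $N=N_j$ and all large $j$. Summing gives $K(G_{N_{j+1}})\le1210\log N_j+O(1)$. ∎

**Proposition 4.6 (Spread of the clocks).** *Under the assumptions of Proposition 4.5, start the embedding at a fixed large $n_0$.*

*(a) Almost surely, $R_n\le\frac1{10}\log|T_n|+O(1)$.*

*(b) If $p_n=o(1/\log n)$, then $R_n=o(\log|T_n|)$ almost surely.*

*(c) If $p_n=O((\log n)^{-3-\delta})$, then $\sup_nR_n<\infty$ almost surely. If the embedding is instead started at $\tau_{N_J}$, then $\sup_nR_n\to0$ in probability as $J\to\infty$.*

*Proof.* Put $\varepsilon_j=30L_j(p_{N_j/2}L_j)^{1/2}$. For large $j$, apply Lemma 4.4 with $u=o$, $n_1=\tau_{N_j}$ and $L=L_j$. It gives
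$$R_n\le R_{\tau_{N_j}}+\varepsilon_j\qquad\text{for }\tau_{N_j}\le n\le\tau_{N_{j+1}},\tag{4.4}$$
unless $K(G_{N_{j+1}})>L_j$ or an event of probability at most $6e^{-L_j}$ occurs. So for either starting time, the probability that (4.4) fails for some $j\ge J$ tends to zero as $J\to\infty$.

Our choice of $c_0$ gives $\varepsilon_j\le\frac1{20}\log N_j$, and $\sum_{i\le j}\log N_i\le2\log N_j$. This proves (a). In case (b) we have $\varepsilon_j=o(\log N_j)$. In case (c) we have $\varepsilon_j=O(2^{-j\delta/2})$, and $R$ is zero when the embedding starts. ∎

### 4.4. A two-type construction

Transience requires a second description of the walk. Fix $p\in(0,1/2]$ and a deterministic $n_0$, and suppose that $p_n\ge2p$ for all $n>n_0$. Monotonicity is not needed here.

**Moves.** Each vertex has a local time, which increases only while the walker waits there. Give each vertex $v$ independent unit rate Poisson processes $\mathsf U_v$ and, if $v\ne o$, $\mathsf D_v$.

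- $\mathsf U_v$ runs in the local time of $v$. Its rings send the walker to the parent of $v$, or across the loop if $v=o$.
- $\mathsf D_v$ runs in the local time of the parent of $v$, counted from the creation of $v$ (or from step $n_0$). Its rings send the walker to $v$.

By lack of memory, each move is uniform. A *down step* is a step from a parent to a child, or across the loop.

**Leaves.** Each vertex $v$ created after $n_0$ also has independent Bernoulli($p$) marks $\xi_{v,1},\xi_{v,2},\dots$. Consider the step $n$ that follows the $i$th down step to $v$. If $\xi_{v,i}=1$, we attach a *blue* leaf, called $v[i]$. Otherwise we attach a *red* leaf with probability $(p_n-p)/(1-p)$. At all other steps we attach a red leaf with probability $p_n$. Ignoring colors gives the tree builder random walk.

**Families.** Cut the edge above every red vertex. The *family data* of a red vertex $w$ consist of $\mathsf U_w$, the marks of $w$, and the Poisson processes and marks of all its potential blue descendants $w[i_1]\cdots[i_r]$. None of these data is used before the first visit to $w$. We may therefore draw them from an i.i.d. sequence, in the order in which red vertices are first visited.

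Assign counts within the family of $w$, beginning with $k_w=1$. Suppose $k_v=k\ge1$. Let $\Gamma_1<\Gamma_2<\cdots$ be the rings of $\mathsf U_v$, with $\Gamma_0=0$. For $i\le k$ with $\xi_{v,i}=1$, put
$$k_{v[i]}=\mathsf D_{v[i]}(\Gamma_k-\Gamma_{i-1}),\tag{4.5}$$
where $\mathsf D(s)$ is the number of rings up to time $s$. Call $w$ a *trap* if infinitely many counts are positive. This property depends only on the family data.

**Lemma 4.7 (Traps).** *A walker who enters a trap never returns to its parent. There is an absolute constant $C_1$ such that the family data define a trap with probability at least $e^{-C_1/p}$.*

*Proof.* The leaf $v[i]$ is created when $v$ has local time $\Gamma_{i-1}$. By her $k_v$th step from $v$ to its parent, the walker has therefore entered and left $v[i]$ exactly $k_{v[i]}$ times. By induction, she must visit every vertex with a positive count before stepping from $w$ to its parent. This proves the first assertion.

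For the second, we follow one line of descent. At a vertex with count $k$, let $i_1<i_2$ be the first two indices with mark one. Let $k_1,k_2$ be the corresponding counts, with $k_s=0$ if $i_s>k$. Move to a child with count $k'=\max(k_1,k_2)$. The successive counts form a Markov chain absorbed at zero, and $w$ is a trap if the chain survives. Given $i_s$, the count $k_s$ is a sum of $(k-i_s+1)_+$ independent geometric variables on $\{0,1,\dots\}$ with mean one.

*Large counts.* If $p\sqrt k\ge1$, then $\mathbb Ei_2^4=O(k^2)$, and so $\mathbb E(k'-k)^4=O(k^2)$ with an absolute constant. As $p\sqrt k\to\infty$, we have $\Gamma_{i_2}/\sqrt k\to0$ in probability. By (4.5) and the central limit theorem,
$$\frac{k'-k}{\sqrt k}\Rightarrow Z_0+\max(Z_1,Z_2),$$
where the $Z_i$ are independent standard normals. The limit has mean greater than $1/2$, and the fourth moment bound gives convergence of the means. That bound also gives
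$$\mathbb E\frac{(k'-k)^2}{k'+1}\le\frac2k\mathbb E(k'-k)^2+k^2\,\mathbb P(k'<k/2)=O(1).$$
Hence there is an absolute $A\ge1$ such that, for $k\ge k_*:=A^2/p^2$,
$$\mathbb E\frac1{k'+1}-\frac1{k+1}=\frac1{(k+1)^2}\,\mathbb E\Big[\frac{(k'-k)^2}{k'+1}-(k'-k)\Big]\le0 .$$
By optional stopping, a chain started at or above $4k_*$ falls below $k_*$ with probability at most $(k_*+1)/(4k_*+1)\le1/2$.

*Reaching large counts.* For every $k\ge1$ we have $\mathbb P(i_1\le\lceil\sqrt k\rceil)\ge\frac12\min(1,p\sqrt k)$. On this event, $k_1$ is a sum of at least $k-\lceil\sqrt k\rceil+1\ge1$ geometric variables. By the central limit theorem, there is an absolute $b\in(0,1)$ with
$$\mathbb P\big(\sqrt{k'}\ge\sqrt k+1\big)\ge b\min(1,p\sqrt k).$$
Let $J=\lceil2A/p\rceil$. Starting from $1$, the chain reaches $[4k_*,\infty)$ with probability at least
$$b^J\prod_{j\le J}\min(1,pj)\ge b^J(2e)^{-1/p},$$
where we used $r!\ge(r/e)^r$ with $r=\lfloor1/p\rfloor$. Combining the two stages proves the lemma. ∎

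## 5. Proofs of the main results

### 5.1. Proof of the recurrence threshold

*Part (a).* If $\sum p_n<\infty$, the tree is eventually constant and the claim is immediate. Otherwise use the embedding of Section 4.2. By (4.1) and Lemma 4.2(a),
$$S_o(n)+R_n\ge\tfrac12\log|T_n|-O(1).$$
Proposition 4.6(a) now gives
$$\min_{v\in T_n}S_v(n)\ge S_o(n)-R_n\ge\tfrac3{10}\log|T_n|-O(1)\to\infty .$$
A clock advances by at most one per visit, so every vertex is visited infinitely often.

*Part (b).* Take $C_0=4C_1$, and choose $n_0$ such that $p_j\ge C_0/\log j$ for $j>n_0$. We bound the probability that step $n$ crosses the loop, for large $n$. This probability is unchanged if we set $p_j=1$ for $j>n$. Section 4.4 then applies with $p=C_0/(2\log n)$, and the trap probability is at least $n^{-1/2}$.

The number of up steps after $n_0$ exceeds the number of down steps by at most the depth of $X_{n_0}$. So at least $\lfloor n/3\rfloor$ down steps occur strictly between $n_0$ and $n$.

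Call a down step to $v$ *successful* if a red leaf $w$ is attached immediately afterwards and $\mathsf D_w$ rings before the next ring of $\mathsf U_v$. This is decided by the attachment coins, the first ring of $\mathsf D_w$ and the new gap of $\mathsf U_v$. None of these has been examined earlier. The number of successes among the first $\lfloor n/3\rfloor$ down steps thus dominates a Binomial($\lfloor n/3\rfloor,p/2$) variable.

Suppose that step $n$ crosses the loop. Then each of these down steps, to a vertex $v$ say, has been followed by a ring of $\mathsf U_v$. So the red leaves of all the successes have been visited. By Lemma 4.7, no red vertex visited so far is a trap. With $M=\lfloor np/12\rfloor$, this gives
$$\mathbb P(\text{step $n$ crosses the loop})\le\mathbb P\big(\mathrm{Bin}(\lfloor n/3\rfloor,p/2)<M\big)+(1-n^{-1/2})^M .$$
The right side is summable, so the loop is crossed finitely often.

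At the $j$th visit to a vertex, the walker moves to its parent (or across the loop) with conditional probability at least $1/(|T_0|+j)$. By the conditional Borel–Cantelli lemma, infinitely many visits to any vertex would force infinitely many loop crossings. The walk is therefore transient. ∎

### 5.2. Proof of the degree and height asymptotics

*Theorem 2.2.* Fix $\varepsilon>0$ and start the embedding at $\tau_{N_J}$. By Proposition 4.6(c) and (4.1), with probability tending to one as $J\to\infty$,
$$\mathsf{BP}(S_o(n)-\varepsilon)\subseteq T_n\subseteq\mathsf{BP}(S_o(n)+\varepsilon)\qquad\text{for all }n\ge\tau_{N_J}.$$
The size, the maximal degree and the number of vertices of degree at least $k$ are all monotone under inclusion. On this event, Lemma 4.2 has two consequences.

- Every limit point of the proportion of vertices of degree at least $k$ lies within a factor $e^{4\varepsilon}$ of $2/(k(k+1))$.
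- The upper and lower limits of $m^{-1/2}\max_{v\in G_m}\deg(v)$ are positive, finite, and within a factor $e^{4\varepsilon}$ of each other.

These statements concern only the walk and do not involve $J$, so they hold almost surely. Let $\varepsilon\downarrow0$. ∎

*Theorem 2.3.* By Proposition 4.6(b), (4.1) and Lemma 4.2(a), both $S_o(n)-R_n$ and $S_o(n)+R_n$ equal $(\frac12+o(1))\log|T_n|$. Apply Lemma 4.2(b) to both sides of (4.1). ∎

### 5.3. Proof of the threshold for exact coupling

Let $x_m$ be the vertex that receives the leaf at step $n=\tau_m$. Let $P$ be the transition matrix of simple random walk on $G_m$. Its stationary law $\pi(y)=\deg(y)/(2m-1)$ is also the preferential attachment rule. Given the history up to this attachment, $x_{m+1}$ has law
$$\mu=\sum_{t\ge1}\rho_tP^t(x_m,\cdot),\qquad\rho_t=p_{n+t}\prod_{s=1}^{t-1}(1-p_{n+s}).$$
The sequence $(\rho_t)$ is nonincreasing.

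For $\gamma<1$, Chernoff bounds give $|T_n|=n^{1-\gamma}/(1-\gamma)+O(n^{2(1-\gamma)/3})$ almost surely. Consequently
$$\rho_1=q\big(1+O(m^{-1/3})\big),\qquad q=q_m:=\big((1-\gamma)m\big)^{-\gamma/(1-\gamma)}.\tag{5.1}$$
For $\gamma=1$, $\rho_1$ decays exponentially in $m$.

Let $h_x(y)$ be the expected time to hit $x$ from $y$ on the fixed tree $G_m$. The commute time and return time identities [2] give
$$h_x\le4mH(G_m),\qquad(I-P)h_x=1-\mathbf 1_x/\pi(x).$$
Given $f$ with $\pi(f)=0$, let $g$ solve $g-Pg=f$ with $\pi(g)=0$. Reversibility yields
$$g(x)=-\pi(fh_x),\qquad\text{so}\qquad\|g\|_\infty\le4mH(G_m)\,\pi(|f|).\tag{5.2}$$
Summation by parts yields
$$\mu(f)=\rho_1Pg(x_m)-\sum_{t\ge2}(\rho_{t-1}-\rho_t)P^tg(x_m).\tag{5.3}$$

*Proof of Theorem 2.4(a).* By (5.3), $|\mu(f)|\le2\rho_1\|g\|_\infty$. Taking $f=\mathbf 1_y-\pi(y)$ gives
$$\max_y\Big|\frac{\mu(y)}{\pi(y)}-1\Big|\le16\rho_1mH(G_m).$$
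Since $\gamma>3/5$, (5.1) and Proposition 4.5 provide a deterministic $\kappa>0$ such that, almost surely, the right side is at most $m^{-1/2-\kappa}$ for all large $m$.

Modify the tree process by switching permanently to preferential attachment at the first $m\ge N$ where this bound fails. The probability of a switch tends to zero as $N\to\infty$. Each transition of the modified process has density within $m^{-1/2-\kappa}$ of one with respect to $\pi$. By averaging, this remains true when we condition only on the preceding trees.

Each transition therefore contributes at most $m^{-1-2\kappa}$ to the relative entropy with respect to the preferential attachment chain. The total is at most $\sum_{m\ge N}m^{-1-2\kappa}$, which tends to zero. Pinsker's inequality completes the proof. ∎

For the converse, we first show that hitting times vary on the scale $m$.

**Lemma 5.1 (Spread of hitting times).** *Let $p_n=n^{-\gamma}$ with $0<\gamma\le1$. Almost surely there is $b>0$ such that $\pi(|h_x-\pi(h_x)|)\ge bm$ for all large $m$ and all $x\in G_m$.*

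*Proof.* Start the embedding at a fixed $n_0$. Put $t=S_o(\tau_m)$ and $R=\sup_nR_n$, which is finite by Proposition 4.6(c). By (4.1), $m$ is of order $e^{2t}$.

For $v\notin T_{n_0}$, let $W_v$ and $Q_v$ be the variables of Lemma 4.2 for the process descending from $v$, timed from its birth. For large $m$, (4.1) gives
$$|G_m^v|\ge\tfrac12W_ve^{2(t-R-\sigma_v)},\qquad\sum_{w\in G_m^v}|G_m^w|^2\le Q_ve^{4(t+R-\sigma_v)}.$$

Fix a label $u\notin T_{n_0}$ and suppose that $x\notin G_m^u$. For a child $v$ of $u$ and $y\in G_m^v$,
$$h_x(y)-h_x(u)=\sum_w\big(2|G_m^w|-1\big),$$
where $w$ runs over the path from $v$ to $y$. On $G_m^{u1}$ this difference is at least $|G_m^{u1}|$. Its average over $y\in G_m^v$ is at most
$$\frac2{|G_m^v|}\sum_{w\in G_m^v}|G_m^w|^2\le\frac{4Q_v}{W_v}\,e^{6R-2\sigma_v}e^{2t}.$$
The ratios $Q_{ui}/W_{ui}$ are i.i.d. in $i$, and $\sigma_{ui}\to\infty$. We can therefore choose $v=ui$ so that this average is at most $|G_m^{u1}|/4$ for all large $m$. At least half the vertices of $G_m^v$ then satisfy $h_x(y)-h_x(u)\le|G_m^{u1}|/2$.

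We have found two sets, each of size of order $m$, on which the values of $h_x$ are separated by a gap of order $m$. Since $\pi(y)\ge1/(2m)$, the claim follows for $x\notin G_m^u$. Applying this to two labels $u$ with disjoint subtrees covers every $x$. ∎

*Proof of Theorem 2.4(b).* We construct a statistic that separates the two laws. For $m>N$, write $x=x_m$ and set
$$B=\{h_x\le\pi(h_x)\},\qquad f=\mathbf 1_B-\pi(B),\qquad F_m=\frac{f+qg}{1+q\|g\|_\infty},$$
with $g$ as in (5.2) and $q$ as in (5.1). The function $F_m$ is determined by $G_{m-1}$ and $G_m$. It satisfies $|F_m|\le1$ and $\pi(F_m)=0$.

The following estimates hold almost surely under the law of the walk, for large $m$ and with random constants. By (5.2), Lemma 5.1 and Proposition 4.5,
$$Pg(x)\ge g(x)-1=\tfrac12\pi(|h_x-\pi(h_x)|)-1\ge bm/3,\qquad\|g\|_\infty=O(m\log m).$$
Put $r_t=\rho_{t-1}/\rho_t-1$ for $t\ge2$. By (5.3),
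$$\mu(f+qg)=(1+q)\rho_1Pg(x)+\sum_{t\ge2}(q-r_t)\rho_tP^tg(x).\tag{5.4}$$
The numbers
$$r_t=\frac{p_{n+t-1}}{p_{n+t}(1-p_{n+t-1})}-1$$
decrease in $t$. They satisfy $r_2=\rho_1(1+O(\rho_1+1/m))$ and $\sum_{t\ge2}r_t\rho_t=\rho_1$. Using (5.1), we get for some $\kappa>0$
$$\sum_{t\ge2}|q-r_t|\rho_t\le|q-r_2|+r_2-\rho_1=O(qm^{-\kappa}).$$
The sum in (5.4) is thus $o(qm)$, and $\mu(f+qg)\ge bqm/4$. It follows that, for some $b',b''>0$,
$$\mu(F_m)\ge b'\min\Big(qm,\frac1{\log m}\Big)\ge b''m^{-1/2}.\tag{5.5}$$
The last inequality uses $\gamma/(1-\gamma)\le3/2$, that is, $\gamma\le3/5$.

Now consider
$$\Sigma_M=\frac1{\log M}\sum_{N<m\le M}m^{-1/2}F_m(x_{m+1}).$$
Since $\sum1/(m\log^2m)<\infty$, the martingale strong law lets us replace each term by its conditional mean, with an error in $\Sigma_M$ that tends to zero almost surely. Under preferential attachment these means vanish, so $\Sigma_M\to0$. Under the law of the walk, (5.5) gives $\liminf\Sigma_M>0$. The two laws are therefore mutually singular, and $d_N=1$. ∎

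## References

[1] L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou and G. Lugosi. Random friend trees. arXiv:2403.20185 (2024).

[2] D. Aldous and J. Fill. *Reversible Markov Chains and Random Walks on Graphs*. Unfinished monograph (2002).

[3] B. Amorim, D. Figueiredo, G. Iacobelli and G. Neglia. Growing networks through random walks without restarts. In *Complex Networks VII*, Springer (2016).

[4] K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* 39 (1968).

[5] A.-L. Basdevant and A. Singh. Recurrence and transience of a multi-excited random walk on a regular tree. *Electron. J. Probab.* 14 (2009).

[6] S. Bhamidi, J. M. Steele and T. Zaman. Twitter event networks and the Superstar model. *Ann. Appl. Probab.* 25 (2015), 2462–2502.

[7] B. Davis. Reinforced random walk. *Probab. Theory Related Fields* 84 (1990).

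[8] J. Engländer, G. Iacobelli, G. Pete and R. Ribeiro. Structural results for the tree builder random walk. *Ann. Appl. Probab.* 35 (2025).

[9] J. Engländer, G. Iacobelli and R. Ribeiro. Recurrence, transience and degree distribution for the tree builder random walk. arXiv preprint (2021).

[10] D. Figueiredo, G. Iacobelli, R. Oliveira, B. Reed and R. Ribeiro. On a random walk that grows its own tree. *Electron. J. Probab.* 26 (2021).

[11] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975).

[12] G. Iacobelli, R. Ribeiro, G. Valle and L. Zuaznábar. Tree builder random walk: recurrence, transience and ballisticity. *Bernoulli* 28 (2022).

[13] S. Kakutani. On equivalence of infinite product measures. *Ann. of Math.* 49 (1948).

[14] H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. *Compositio Math.* 30 (1975).

[15] J. F. C. Kingman. The first birth problem for an age-dependent branching process. *Ann. Probab.* 3 (1975).

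[16] T. F. Móri. The maximum degree of the Barabási–Albert random tree. *Combin. Probab. Comput.* 14 (2005).

[17] O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[18] B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. *Random Structures Algorithms* 5 (1994).

[19] A. Rudas, B. Tóth and B. Valkó. Random trees and general branching processes. *Random Structures Algorithms* 31 (2007).
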